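# Destroying a conditioned Galton–Watson tree: limit laws for every power toll

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delete the edges of a random tree in uniformly random order, paying $m^\alpha$ for each cut in a component with $m$ vertices. Fill, Kapur and Panholzer found the limit law of the total cost for $\alpha>0$ and three special families of trees. We find it for every real $\alpha$ and every critical aperiodic Galton–Watson tree whose offspring law is attracted to a stable law of index $\gamma\in(1,2]$. For $\alpha>0$ we give one explicit centering and prove joint convergence with all moments, together with the one-sided costs. For $\alpha<0$ there is a transition between Gaussian and non-Gaussian limits at $\alpha=\gamma/2-1$.

## 1. Introduction

### 1.1 The problem

Let $\xi$ be a nonnegative integer random variable with $E\xi=1$, $P(\xi=0)>0$ and span 1. Let $S_n$ be a sum of $n$ independent copies of $\xi$. Assume that for some $\gamma\in(1,2]$ and some $B_n>0$,
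$$\frac{S_n-n}{B_n}\xrightarrow{d}Z_1,$$
where $(Z_x)_{x\ge0}$ is the Lévy process with $Ee^{-\lambda Z_x}=e^{x\lambda^\gamma/\gamma}$. If $\sigma^2=\operatorname{Var}\xi<\infty$, this holds with $\gamma=2$ and $B_n=\sigma\sqrt n$.

Let $T_n$ be the Galton–Watson tree with offspring law $\xi$, conditioned to have $n$ vertices. Delete its edges at independent uniform times in $[0,1]$. Let $\operatorname{size}(e)$ be the number of vertices in the component of $e$ just before $e$ is deleted. The *two-sided cost* is
$$X_n(\alpha)=\sum_e\operatorname{size}(e)^\alpha .$$
The *one-sided cost* $Y_n(\alpha)$ is the same sum over the edges that lie in the root component when they are deleted. Note that $X_n(0)=n-1$. In [FKP] isolated vertices also cost 1, which adds $n$ to $X_n$ and $1$ to $Y_n$.

### 1.2 Previous results

Fill, Kapur and Panholzer [FKP] treat *very simple* trees, for which $\xi$ is Poisson, binomial or negative binomial. They prove limit laws with all moments, at scale $\sigma n^{\alpha+1/2}$, for $X_n(\alpha)$ with $\alpha>0$ and for $Y_n(\alpha)$ with $\alpha\ge0$. For $X_n$ a centering is needed when $\alpha\le1/2$. Their method requires that cutting preserve the family of trees, which fails for all other offspring laws. Related costs for Cayley trees appear in [CM].

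Beyond very simple trees, the strongest results I know are the following.

* For finite variance, Janson [J] proved the Rayleigh limit for $Y_n(0)$; see also [ABH].
* For finite variance, Bertoin and Miermont [BM2] proved that the cut-tree, which is the genealogy of the components, converges to the Brownian tree in the Gromov–Prokhorov sense. This describes the macroscopic components, which govern the cost for large $\alpha$. It does not control the small components, which dominate the cost for $\alpha\le1/2$.
* In the stable case, Berzunza Ojeda and Holmgren [BH] proved convergence of the rescaled process of component sizes, extending [AP]. Dieuleveut [Di] treated a different, vertex-cutting process.

Sums of powers of *fringe subtree* sizes form a different functional with an analogous theory; see [FJ, ADN].

### 1.3 Results

Define
$$\nu_m=\frac1m\,E\,\frac{(S_m-m+2)_+}{S_m+1}\quad(m\ge2),\qquad \mu(\alpha)=\sum_{m\ge2}\nu_m m^\alpha .$$
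We will see that $\sum\nu_m=1$ and $\nu_m\sim\kappa B_m/m^2$, where $\kappa=E(Z_1)_+$. Hence $\mu(\alpha)$ is finite for $\alpha<\alpha_*:=1-1/\gamma$.

Let $\mathcal T$ be the $\gamma$-stable tree, the scaling limit of $T_n$ with edge lengths $B_n/n$. Cut it at the points of a Poisson process of unit rate per unit length and time. Let $F_i(s)$ be the masses of the fragments at time $s$, and $F_*(s)$ the mass of the root fragment. Put
$$\ell_\alpha(A)=\int_0^1x^{\alpha-2}\,E[Z_x;\,0<Z_x\le Ax]\,dx .$$

**Theorem 1.** *For every $\alpha>0$ and $\beta\ge0$,*
$$\frac{X_n(\alpha)-n\sum_{m=2}^n\nu_mm^\alpha}{n^\alpha B_n}\xrightarrow{d}\mathcal X_\alpha:=\lim_{A\to\infty}\Big(\int_0^A\sum_iF_i(s)^{1+\alpha}ds-\ell_\alpha(A)\Big),$$
$$\frac{Y_n(\beta)}{n^\beta B_n}\xrightarrow{d}\int_0^\infty F_*(s)^{1+\beta}ds .$$
*The limit defining $\mathcal X_\alpha$ exists in every $L^q$, $q<\infty$, and is not constant. The convergence holds jointly for finitely many exponents, with all mixed moments.*

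**Corollary 2.** *The following hold in distribution and with all moments.*

1. *If $\alpha>\alpha_*$, then $X_n(\alpha)/(n^\alpha B_n)\to\int_0^\infty\sum_iF_i(s)^{1+\alpha}ds$.*
2. *If $0<\alpha<\alpha_*$, then $(X_n(\alpha)-n\mu(\alpha))/(n^\alpha B_n)\to\mathcal X_\alpha+\kappa/(\alpha-\alpha_*)$.*
3. *For all $\alpha>0$, including $\alpha_*$, $(X_n(\alpha)-EX_n(\alpha))/(n^\alpha B_n)\to\mathcal X_\alpha-E\mathcal X_\alpha$.*

The limits depend only on the exponents and on $\gamma$. Taking $\xi$ Poisson shows that for $\gamma=2$ they are the laws of [FKP]. Thus all four limit laws of that paper hold, with all moments, assuming only finite variance.

For $\gamma<2$, let $\Pi(dx)=\frac{\gamma-1}{\Gamma(2-\gamma)}x^{-1-\gamma}dx$ be the Lévy measure of $Z$. Let $\Delta_i$ be the jumps of the normalized excursion of $Z$.

**Theorem 3.** *Let $\alpha<0$ and $p=\max(1+\alpha,\frac12)$. Exactly one of the following cases applies.*

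**(a)** *$E\xi^{2p}<\infty$. This always holds if $\alpha<\gamma/2-1$. Put $c_n=\sqrt n$. Then for some $v\in(0,\infty)$,*
$$\frac{X_n(\alpha)-n\mu(\alpha)}{c_n}\xrightarrow{d}N(0,v).$$

**(b)** *$\alpha=\gamma/2-1$ and $E\xi^\gamma=\infty$. Choose $c_n\to\infty$ with $c_n^2\sim nE[\xi^{2p};\xi^p\le c_n]$. Then*
$$\frac{X_n(\alpha)-n\mu(\alpha)}{c_n}\xrightarrow{d}\frac{\pi}{\sin\pi p}\,N(0,1).$$

**(c)** *$\gamma/2-1<\alpha<0$. Put $c_n=B_n^p$. Then*
$$\frac{X_n(\alpha)-n\mu(\alpha)}{c_n}\xrightarrow{d}\frac{\pi}{\sin\pi p}\,\mathcal J,\qquad \mathcal J=\lim_{\varepsilon\downarrow0}\Big(\sum_{\Delta_i>\varepsilon}\Delta_i^p-\int_\varepsilon^\infty x^p\,\Pi(dx)\Big).$$
*The last limit exists in $L^2$, and $\mathcal J$ is neither constant nor Gaussian.*

To my knowledge the following are new:

* the range $0<\alpha\le1/2$ beyond very simple trees;
* convergence of all moments without further assumptions on $\xi$;
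* the limit laws for these costs when the variance is infinite;
* Theorem 3, even for very simple trees.

The proof transfers the process to a sequence of independent sites on a circle, conditioned on one sum. The main tool is a martingale along that sequence (Lemma 7). It bounds the fluctuations of any smooth statistic of the component sizes in terms of the offspring numbers, uniformly in time.

## 2. Standard facts

Throughout, $n$ is large and $t_n=B_n/n$. Constants $C,c>0$ may depend on $\xi$, the exponents and the order $q$ of a norm, but not on $n$ or $t$. Put
$$\Phi(z)=Ez^\xi,\qquad\Psi(\theta)=\Phi(1-\theta)-1+\theta,\qquad\phi(x)=\min(x,x^2).$$

**(F1) Domains of attraction** [BGT, IL]. The sequence $B_n$ is regularly varying of index $1/\gamma$. The function $\Psi$ is regularly varying at $0$ of index $\gamma$, and $n\Psi(1/B_n)\to1/\gamma$. The variables $(S_n-n)/B_n$ are uniformly integrable, and the rescaled walk converges to $Z$. If $\gamma<2$, the tail of $\xi$ is regularly varying of index $-\gamma$, and $nP(\xi>xB_n)\to\Pi(x,\infty)$.

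**(F2) Local limit theorem** [IL]. We have $\sup_k|B_nP(S_n-n=k)-f_1(k/B_n)|\to0$. Here $f_x$ is the density of $Z_x$, which is bounded, continuous and positive.

**(F3) Cycle lemma** [P2]. An integer sequence with entries $\ge-1$ and sum $-1$ has exactly one cyclic shift whose proper partial sums are nonnegative. A random walk $W$ with integer steps $\ge-1$ first hits $-k$ at time $m$ with probability $\frac kmP(W(m)=-k)$.

**(F4) Convergence of trees** [A, Du]. The distances between the root and finitely many independent uniform vertices of $T_n$, multiplied by $t_n$, converge jointly in law to the corresponding distances in $\mathcal T$. The Łukasiewicz path of $T_n$, rescaled by $n$ in time and $B_n$ in space, converges in the Skorokhod topology to the normalized excursion of $Z$. This excursion is a cyclic shift of the bridge of $Z$ [Ch].

Since $\Psi(0)=\Psi'(0)=0$ and $\Psi''$ is nonincreasing, $\Psi(\theta)/\theta^2$ is nonincreasing. In particular $\Psi(\theta)\ge c\theta^2$ and $\sqrt n\le CB_n$. For $x\ge0$,
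$$e^{-x}-1+x\le\phi(x)\le e\,(e^{-x}-1+x).\tag{1}$$
Since $Ee^{-\theta\xi}-1+\theta=\Psi(1-e^{-\theta})+e^{-\theta}-1+\theta\le C\Psi(\theta)$, it follows that
$$nE\phi(\xi/B_n)\le C.\tag{2}$$

We also use the usual *approximation principle*. Suppose that $\zeta_{n,k}\to\zeta^{(k)}$ in law, jointly in $k$, and that $\lim_k\limsup_n\|\zeta_n-\zeta_{n,k}\|_q=0$. By Fatou's lemma $\zeta^{(k)}$ is Cauchy in $L^q$, and $\zeta_n$ converges in law to its limit. Without joint convergence, the laws of $\zeta^{(k)}$ are still Cauchy in Wasserstein distance, and $\zeta_n$ converges in law to their limit.

## 3. A cyclic model

The representation below is a fixed-degree version of the link between Pitman's coalescent forests [P1] and parking, found for Cayley trees by Chassaing and Louchard [CL]. Related constructions appear in [AB, Be, BH, BM1, BrM].

### The independent model

A *site* is a copy of $\xi$ together with $\xi$ independent uniform *marks* in $[0,1]$. Under $P$, the sites $1,2,\dots$ are independent, and $\mathcal F_j$ is generated by the first $j$ of them. Site $j$ has $\xi_j$ marks, of which $\xi_j(t)$ exceed $t$. Put
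$$W_t(j)=\sum_{i\le j}(\xi_i(t)-1).$$
The hitting times of $-1,-2,\dots$ by $W_t$ split the sites into i.i.d. words, called *$t$-excursions*. Let $N_t$ be the length of the first one. For $t>0$ we have $EN_t=1/t$.

### The conditioned model

Let $P_n$ be the law of the first $n$ sites given $W_0(n)=-1$. Extend the sequence periodically to $\mathbb Z$. Then $W_t(j+n)=W_t(j)-K_t$, where $K_t-1\sim\operatorname{Bin}(n-1,t)$ counts the marks $\le t$. In particular
$$\|K_t-nt\|_q\le C\sqrt n.\tag{3}$$

Cut the sequence after each $j$ such that $W_t(j)<W_t(i)$ for all $i<j$. This splits the circle $\mathbb Z/n\mathbb Z$ into a set $\mathcal B_t$ of $K_t$ intervals, called *blocks*. It is the unique decomposition into words along which the increments of $W_t$ have nonnegative proper partial sums and total $-1$. A block $I$ contains $|I|-1$ marks exceeding $t$.

Let $L_t$ be the largest block length. Let $R_t$ be the length of the block that contains the first site of the unique block at time $0$.

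**Lemma 4.** *Under $P_n$, the process (multiset of block lengths, $R_t$), $0\le t\le1$, has the same law as the process (multiset of component sizes, size of the root component) for $T_n$.*

*Proof.* Label the vertices of $T_n$ uniformly by $1,\dots,n$. Identify the edge from $i$ to its $j$th child with the *slot* $(i,j)$, and call its deletion time the mark of that slot. Fix out-degrees $d_1,\dots,d_n$ with sum $n-1$, and fix distinct marks.

Restore the edges in decreasing order of marks. At step $k$, the current slot is joined to the root of one of the $n-k$ components not containing it. This is a bijection between the $(n-1)!$ sequences of choices and the labelled plane trees with these degrees. Each such tree has probability proportional to $\prod_iP(\xi=d_i)$. So the degrees and marks have law $P_n$, and given them, the sequence of choices is uniform.

Now instead place the labelled sites around the circle by an independent uniform permutation. The resulting sequence again has law $P_n$. Restoring a mark concatenates its block with the next block and changes no other block. At step $k$ the next block is one of the $n-k$ others. The sequence of these choices determines the cyclic order. There are $(n-1)!$ cyclic orders, so the sequence of choices is again uniform.

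In each merger, the root of the component, or the first site of the block, is inherited from the part containing the slot. This proves the lemma. ∎

Both costs are functions of the process in Lemma 4, so we may study them under $P_n$.

By (F2), any $m\le\lceil n/2\rceil$ consecutive sites have, under $P_n$, a density with respect to $P$ equal to
$$\frac{P(W_0(n-m)=-1-x)}{P(W_0(n)=-1)}\bigg|_{x=W_0(m)}\le C.\tag{4}$$
For $m=\lfloor rn\rfloor$ with fixed $r\in(0,1)$, the same ratio equals $f_{1-r}(-W_0(m)/B_n)/f_1(0)+o(1)$, uniformly. This gives a standard transfer principle.

**(T)** Let $\zeta_n$ depend on the first $m=\lfloor rn\rfloor$ sites. Suppose that under $P$ the pair $(\zeta_n,W_0(m)/B_n)$ converges in law to an independent pair $(\zeta,Z_r)$. Then $\zeta_n\to\zeta$ in law under $P_n$.

### Compensators and centering

As in [BM2], we compare the cost with its compensator. Put $g_\alpha(m)=(m-1)m^\alpha$. Each remaining mark is deleted at rate $1/(1-t)$. So the two-sided cost up to time $b$ equals
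$$\mathcal M_b+\int_0^b\sum_{I\in\mathcal B_t}g_\alpha(|I|)\,\frac{dt}{1-t},\tag{5}$$
where $\mathcal M$ is a martingale whose quadratic variation is the sum of the squared tolls. The same holds for the one-sided cost, with $g_\alpha(R_t)$ in place of the sum.

By (F3), $P(N_t=m)=\frac1mE\big[\binom{S_m}{m-1}t^{S_m-m+1}(1-t)^{m-1}\big]$. Write $J=S_m-m+2$, and let $b_{i,j}$ be the Beta$(i,j)$ density. For $m\ge2$ we obtain
$$\frac{t}{1-t}(m-1)P(N_t=m)=\frac1mE\Big[\frac{J}{S_m+1}\,b_{J+1,m-1}(t);\,J\ge1\Big].\tag{6}$$
The left side sums to $1$ over $m$, and the right side integrates to $\nu_m$ over $t$. Hence $\sum\nu_m=1$, and for $k\le\infty$,
$$\sum_{m=2}^k\nu_mm^\alpha=\int_0^1tE[g_\alpha(N_t);N_t\le k]\,\frac{dt}{1-t}.\tag{7}$$
On $\{J\ge1\}$ we have $S_m+1\ge m$. So uniform integrability in (F1) gives $\nu_m\sim\kappa B_m/m^2$.

## 4. Estimates at a fixed time

**Lemma 5.** *For $t\in[0,1]$ and $y>0$, both $P_n(tL_t>yB_n)$ and $P_n(\max_j\xi_j>yB_n)$ are at most $Ce^{-cy}$.*

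*Proof.* Under $P$, the walk $\widetilde W(j)=W_t(j)+tj$ is centered. For $\theta=1/B_n$, (1) and (2) give
$$Ee^{-\theta\widetilde W(1)}\le\exp E\big[e^{-\theta\xi_1(t)}-1+\theta\xi_1(t)\big]\le e^{C/n}.$$
By Doob's inequality, $P(\min_{j\le n}\widetilde W(j)<-yB_n)\le Ce^{-y}$. Applying (4) to each half of the sequence gives the bound $Ce^{-cy}$ under $P_n$.

For the maximum, write $\widetilde W(j)=\widetilde W(n)-(\widetilde W(n)-\widetilde W(j))$. The last bracket is the walk of the reversed sequence, which also has law $P_n$. Hoeffding's inequality controls $\widetilde W(n)=nt-K_t$. Thus $\omega=\max_{j\le n}|\widetilde W(j)|$ satisfies $P_n(\omega>yB_n)\le Ce^{-cy}$.

The increment of $\widetilde W$ over a block $I$ is $t|I|-1$, so $tL_t\le3\omega+1$. For $t=0$ we have $\max_j\xi_j\le2\omega+1$. ∎

Let $H_t=W_0(N_t)+1$ be the number of marks $\le t$ in the first $t$-excursion. By Wald's identity, $EH_t=1$.

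**Lemma 6.** *For $0<t<1$, $x\ge1$ and $\Lambda\in\{tN_t,H_t\}$,*
$$E[\Lambda;\Lambda>x]\le Cx\Psi(1/x)/t .$$

*Proof.* Put $\theta=1/x$. By (1) and $E\Lambda=1$, it suffices to show $Ee^{-\theta\Lambda}-1+\theta\le C\Psi(\theta)/t$. Conditioning on the first site gives
$$Ez^{N_t}=z\Phi\big(t+(1-t)Ez^{N_t}\big),\qquad Ez^{H_t}=\Phi\big(tz+(1-t)Ez^{H_t}\big).$$

With $w=1-E(1+t\theta)^{-N_t}$, the first identity reads $t(\theta-w)=t\theta w+\Psi((1-t)w)$. Hence $w\le\theta$, and
$$Ee^{-\theta tN_t}-1+\theta\le\theta-w\le\theta^2+\Psi(\theta)/t.$$

With $\theta'=1-e^{-\theta}$ and $w=1-Ee^{-\theta H_t}$, the second identity reads $t(\theta'-w)=\Psi(t\theta'+(1-t)w)$. Hence $w\le\theta'$, and again $\theta-w\le\theta^2+\Psi(\theta)/t$. Finally, $\theta^2\le C\Psi(\theta)$. ∎

**Lemma 7.** *Let $0<t<1$ and $0<p\le1$. Let $g:\mathbb N\to\mathbb R$ satisfy $|g(m)-g(m')|\le|m-m'|^p$. There are adapted variables $\eta_j$ with $|\eta_j|\le(\xi_j(t)/t)^p$ such that the $P$-martingale*
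$$M_j=\sum_{i\le j}\big(\eta_i-E[\eta_i\mid\mathcal F_{i-1}]\big)\tag{8}$$
*has increment $g(|I|)-Eg(N_t)$ over every $t$-excursion $I$.*

*Proof.* Let $\tau_x$ be a sum of $x$ independent copies of $N_t$, and put $u(a,x)=Eg(a+\tau_x)$. Just before site $j$, let $a_j\ge0$ be the number of sites already read in the current excursion. Let $x_j\ge0$ be the increment of $W_t$ over them. We call $(a_j,x_j)$ the *state*. Define
$$\eta_j=u(a_j+1,x_j+\xi_j(t))-u(a_j+1,x_j).$$
The bound on $\eta_j$ follows from $E\tau_y^p\le(y/t)^p$. By the Markov property,
$$M_j-M_{j-1}=u(a_j+1,x_j+\xi_j(t))-u(a_j,x_j+1).$$
Over an excursion of length $m$, these increments telescope to $u(m,0)-u(0,1)=g(m)-Eg(N_t)$. ∎

### Passing to the circle

Split the circle into the arcs $[1,m]$ and $[m+1,n]$. Unless stated otherwise, $m=\lfloor n/2\rfloor$. Let $I_1$ and $I_2$ be the blocks containing the sites $1$ and $m+1$.

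Every other block lies in one arc. Those in a given arc form a run of consecutive $t$-excursions of the walk started at the beginning of that arc. All other excursions completed in that arc lie in $I_1$ or $I_2$.

Suppose a process $M$, computed from the sites, has increment $h(I)$ over each $t$-excursion $I$. Let $M_1^*$ and $M_2^*$ be the maxima of $|M|$ when it is computed from the two arcs. Then
$$\Big|\sum_{I\in\mathcal B_t}h(I)\Big|\le2M_1^*+2M_2^*+|h(I_1)|+|h(I_2)|.\tag{9}$$

Define $\Sigma_t(g)=\sum_{I\in\mathcal B_t}(g(|I|)-Eg(N_t))$, so that
$$\sum_{I\in\mathcal B_t}g(|I|)-ntEg(N_t)=\Sigma_t(g)+(K_t-nt)Eg(N_t).\tag{10}$$

**Proposition 8.** *If $g$ is 1-Lipschitz, then under $P_n$ we have $\|\Sigma_t(g)\|_q\le CB_n/t$ for all $0<t<1$ and $1\le q<\infty$.*

*Proof.* Apply Lemma 7 with $p=1$. Put $\zeta_j=t\eta_j$, so that $|\zeta_j|\le\xi_j$. For $y\ge1$, let $\theta=1/(yB_n)$ and $\zeta_j'=\zeta_j1_{\{\theta\xi_j\le1\}}$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
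$$E[e^{\pm\theta\zeta_j'}\mid\mathcal F_{j-1}]\le\exp\big(\pm\theta E[\zeta_j\mid\mathcal F_{j-1}]+E\phi(\theta\xi)\big).$$
Apply the maximal inequality to the two resulting exponential supermartingales, and use (2). For $m\le n$ this gives
$$P\Big(t\max_{j\le m}|M_j|>y^2B_n,\ \max_{j\le m}\xi_j\le yB_n\Big)\le Ce^{-y}.$$
By (4) and Lemma 5, $P_n(tM_i^*>y^2B_n)\le Ce^{-cy}$. Each boundary term in (9) is at most $L_t+1/t$, and Lemma 5 controls this too. ∎

## 5. Proof of Theorem 1

Write $g=g_\alpha$.

**Step 1: the martingales are negligible.** For any $t$, the quadratic variations in (5) satisfy
$$X_n(2\alpha)\le n^{2\alpha}K_t+nL_t^{2\alpha},\qquad Y_n(2\beta)\le n^{2\beta}(K_t+L_t).$$
Take $t=\sqrt{t_n}$. By (3) and Lemma 5, $K_t/n$ and $L_t/n$ tend to $0$ in probability. So $X_n(2\alpha)/n^{1+2\alpha}$ and $Y_n(2\beta)/n^{1+2\beta}$ tend to $0$ in probability. They are also bounded by 1.

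By the Burkholder–Davis–Gundy inequality, the suprema of the two martingales are $o(n^{\alpha+1/2})$ and $o(n^{\beta+1/2})$ in every $L^q$. This suffices because $\sqrt n\le CB_n$.

**Step 2: the final interval is negligible.** The number of cuts after time $1-1/n$ is $\operatorname{Bin}(n-1,1/n)$. Their costs are therefore $O(n^\alpha)$ and $O(n^\beta)$ in every $L^q$. By (7), this interval contributes at most $n^\alpha$ to the centering.

**Step 3: late times, two-sided cost.** Let $t=st_n<1$ with $s\ge1$. We claim that
$$\Big\|\sum_{I\in\mathcal B_t}g(|I|)-ntE[g(N_t);N_t\le n]\Big\|_q\le Cn^{1+\alpha}s^{-1-c}.\tag{11}$$
Put $k=ns^{-1/2}$ and $\tilde g(m)=(m-1)\min(m,k)^\alpha$. Then $tk=B_n\sqrt s$, and $\tilde g$ is Lipschitz with constant $(1+\alpha)k^\alpha$. There are three errors to bound.

First, replacing $g$ by $\tilde g$ in the sum over blocks changes it by at most $n^{1+\alpha}1_{\{L_t>k\}}$. By Lemma 5, this has norm at most $Cn^{1+\alpha}e^{-c\sqrt s}$.

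Second, (10), (3) and Proposition 8 give
$$\Big\|\sum_I\tilde g(|I|)-ntE\tilde g(N_t)\Big\|_q\le Ck^\alpha B_n/t=Cn^{1+\alpha}s^{-1-\alpha/2}.$$

Third, the two centerings differ by at most $n^{1+\alpha}E[tN_t;tN_t>B_n\sqrt s]$. Potter's bound gives $\Psi(1/(B_n\sqrt s))\le Cs^{-(\gamma+1)/4}/n$. By Lemma 6, the difference is at most $Cn^{1+\alpha}s^{-1-(\gamma-1)/4}$.

This proves (11).

**Step 4: late times, one-sided cost.** For the same $t$, we claim that
$$\|g_\beta(R_t)\|_q\le n^\beta\|R_t\|_q\le Cn^{1+\beta}s^{-1-c}.\tag{12}$$
By (F3), the law of $R_t$ under $P_n$ is that of $N_t$ under $P(\,\cdot\mid N_0=n)$. On $\{N_t=m\}$ with $m\le n/2$, (F2) and (F3) give
$$P(N_0=n\mid\mathcal F_m)=\frac{H_t}{n-m}P(W_0(n-m)=-h)\Big|_{h=H_t}\le CH_t\,P(N_0=n).$$

Put $x=B_ns^{-1/2}$. Since $s\le n/B_n\le CB_n$, we have $x\ge1$. Also $\Psi(1/x)\le s\Psi(1/B_n)\le Cs/n$. By Lemma 6,
$$P_n(ns^{-3/2}<R_t\le n/2)\le CE[H_t;tN_t>x]\le C\big(xP(tN_t>x)+E[H_t;H_t>x]\big)\le Cs^{-1/2}.$$
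Lemma 5 gives $P_n(R_t>n/2)\le Ce^{-cs}$ and $\|L_t\|_{2q}\le Cn/s$. Hölder's inequality now yields
$$\|R_t\|_q\le ns^{-3/2}+Cns^{-1-1/(4q)},$$
which proves (12).

For $A\ge1$, splitting the integral at $t=1/2$ gives
$$\frac1{t_n}\int_{At_n}^{1-1/n}(t/t_n)^{-1-c}\frac{dt}{1-t}\le CA^{-c}+Ct_n^c\log n=CA^{-c}+o(1).$$
Combine this with Steps 1–4 and Minkowski's inequality. Up to an $L^q$ error of $CA^{-c}+o(1)$, each normalized variable in Theorem 1 equals its normalized compensator on $[0,At_n]$. For $X_n$ we subtract the corresponding part of the centering (7).

**Step 5: early times.** Fix $A$. The normalized compensators on $[0,At_n]$ are bounded by $2A$. Up to $o_P(1)$, they equal
$$\int_0^A\sum_{I\in\mathcal B_{st_n}}(|I|/n)^{1+\alpha}ds\qquad\text{and}\qquad\int_0^A(R_{st_n}/n)^{1+\beta}ds.\tag{13}$$
We use the sampling argument of [AP] in the tree. Let $v_0$ be the root, and let $v_1,v_2,\dots$ be independent uniform vertices. Let $t_ns_{ij}$ be the time at which $v_i$ and $v_j$ are separated.

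On a path of about $d/t_n$ edges, the first deletion time divided by $t_n$ is asymptotically exponential with rate $d$. These times are independent for edge-disjoint paths. So by (F4), $(s_{ij})_{i,j\le l}$ converges in law to the corresponding array for $\mathcal T$.

Put $\hat F_i(s)=l^{-1}\#\{1\le j\le l:s_{ij}>s\}$. This estimates the mass of the fragment of $v_i$ with $L^1$ error $O(l^{-1/2})$. The bound is uniform in $n$ and $s$, and holds in $\mathcal T$ too. Hence the integrands in (13) are approximated in $L^1$, uniformly as $l\to\infty$, by
$$l^{-1}\sum_{i=1}^l\hat F_i(s)^\alpha\qquad\text{and}\qquad\hat F_0(s)^{1+\beta}.$$
The integrals of these over $[0,A]$ are continuous functions of $(s_{ij})$. So the variables (13) converge jointly to $\int_0^A\sum_iF_i(s)^{1+\alpha}ds$ and $\int_0^AF_*(s)^{1+\beta}ds$.

By (6), the normalized centering on $[0,At_n]$ is
$$\frac1n\sum_{m=2}^n\Big(\frac mn\Big)^{\alpha-2}E\Big[\frac{J}{B_n}\,\frac m{S_m+1};\ J\ge1,\ \Theta\le At_n\Big],$$
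where, given $J$, the variable $\Theta$ has law Beta$(J+1,m-1)$.

If $m/n\to x>0$, then $J/B_n\to Z_x$ in law, with uniform integrability. When $J$ is of order $B_n$, we have $\Theta=(1+o_P(1))J/m$. So the expectation tends to $E[Z_x;0<Z_x\le Ax]$, and it is bounded uniformly in $m\le n$. The terms with $m\le\varepsilon n$ contribute at most $A\varepsilon^\alpha$, because the left side of (6) sums to 1. The centering therefore tends to $\ell_\alpha(A)$.

**Step 6: conclusion.** The approximation principle gives the existence of the limits in every $L^q$, and joint convergence in law. Taking $A=1$ shows that the normalized costs are bounded in every $L^q$. So all mixed moments converge.

Suppose that $\mathcal X_\alpha$ were constant. Realize it as an almost sure limit along a sequence $A_k\to\infty$. By the Mecke formula, adding one cut at almost any time and place would leave it unchanged. But adding a cut never increases $\sum_iF_i(s)^{1+\alpha}$. With positive probability, two sampled points are still connected at time 2. Cutting the path between them before time 1 then strictly decreases this sum throughout $[1,2]$. This is a contradiction. ∎

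**Proof of Corollary 2.** Apply Karamata's theorem to $\nu_m\sim\kappa B_m/m^2$. For $\alpha>\alpha_*$,
$$\frac{n\sum_{m\le n}\nu_mm^\alpha}{n^\alpha B_n}\to\frac\kappa{\alpha-\alpha_*}=\lim_{A\to\infty}\ell_\alpha(A).$$
For $\alpha<\alpha_*$, we have $n\sum_{m>n}\nu_mm^\alpha\sim\kappa n^\alpha B_n/(\alpha_*-\alpha)$. These give parts 1 and 2. Part 3 follows from convergence of the mean. ∎

## 6. Proof of Theorem 3

Now $\alpha<0$. Write $g=g_\alpha$ and $\bar g_t=Eg(N_t)$. We have $g(1)=0$ and $|g'(x)|\le Cx^{p-1}$ for $x\ge1$. Hence
$$|g(m)-g(m')|\le C|m-m'|^p,\qquad0\le\bar g_t\le C\Big(\frac{1-t}t\Big)^p.\tag{14}$$

In all three cases,
$$nE[\xi^{2p};\xi^p\le c_n]\le Cc_n^2,\qquad nE[\xi^{p\gamma};\xi^p>c_n]\le Cc_n^\gamma,\qquad B_n^p\le Cc_n.\tag{15}$$
In case (a), the first two bounds follow from $E\xi^{2p}<\infty$. The third follows from $\Psi(\theta)\le E\phi(\theta\xi)\le\theta^{2p}E\xi^{2p}$.

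In cases (b) and (c), we have $\gamma<2$, and $\xi^p$ has tail index $\gamma/p\in(\gamma,2]$. Karamata's theorem then gives (15). In these two cases, $c_n/\sqrt n\to\infty$.

### 6.1 Common estimates

**Lemma 9.** *Let $\eta_j$ be adapted variables, and let $\epsilon(\cdot)\ge0$ be bounded. Suppose that for all $n$ and $k$,*
$$\frac1n\sum_{j\le n}E[\eta_j^2\mid\xi_j=k]\le\epsilon(k)^2k^{2p}.$$
*Then under $P$ the martingale (8) satisfies $\|\max_{j\le n}|M_j|\|_\gamma\le Cc_n\sup\epsilon$. In cases (b) and (c), this norm is $o(c_n)$ if $\epsilon(k)\to0$.*

*Proof.* Split $\eta_j$ according to whether $\xi_j^p\le c_n$. Apply Doob's inequality in $L^2$ to the first part, and Burkholder's inequality in $L^\gamma$ to the second. With Jensen's inequality, the norm is at most
$$C\big(nE[\epsilon(\xi)^2\xi^{2p};\xi^p\le c_n]\big)^{1/2}+C\big(nE[\epsilon(\xi)^\gamma\xi^{p\gamma};\xi^p>c_n]\big)^{1/\gamma}.$$
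Now use (15). For the last assertion, note that values of $\xi$ in a fixed bounded set contribute $O(\sqrt n)=o(c_n)$. ∎

Since $2p\ge1$, the variables of Lemma 7 satisfy
$$E[\eta_j^2\mid\xi_j=k]\le Ct^{-2p}(1-t)k^{2p}.\tag{16}$$
By rotation invariance, $P_n(|I_i|>1)\le2E_n(n-K_t)/n\le2(1-t)$. Hölder's inequality and Lemma 5 then give
$$\|(|I_i|-1)^p\|_2\le C(B_n/t)^p(1-t)^{1/4}.$$
Combining (4), (9), Lemma 9 and (14)–(16), we get under $P_n$
$$\|\Sigma_t(g)\|_\gamma\le Cc_n\,t^{-p}(1-t)^{1/4}.\tag{17}$$
Since $p<1$, this bound is integrable against $dt/(1-t)$ on $(0,1)$. By (3) and (14), the last term of (10) obeys the same bound with $\sqrt n$ in place of $c_n$. Also $E_n\mathcal M_b^2\le nb$ in (5), because every toll is at most 1.

**Boundary blocks are tight at a fixed time $t$.** Apply Proposition 8 to the function $m\mapsto m1_{\{m\le l\}}$. By rotation invariance,
$$P_n(|I_i|\le l)\to tE[N_t;N_t\le l],$$
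and the right side tends to $1$ as $l\to\infty$. By (4), the sites in any bounded window have law at most $CP$. So every fixed real function of the word $I_i$, or of its subwords, is $O_P(1)$. This holds wherever the circle is split.

### 6.2 Case (a)

Fix $0<\delta<1/2$, and let $X_n^\delta$ be the cost after time $\delta$. Put
$$\rho_\delta=\int_\delta^1\frac{t\bar g_t}{1-t}\,dt,\qquad d_\delta=\int_\delta^1\bar g_t\,dt.$$
By (5), (7), (10) and Section 6.1,
$$E_n\big|(X_n(\alpha)-n\mu(\alpha))-(X_n^\delta-n\rho_\delta)\big|\le C\sqrt n\,\delta^{1-p}.\tag{18}$$

**A square-integrable contribution from each excursion.** Under $P$, consider the first $\delta$-excursion. Write $N=N_\delta$ and $D=W_0(N)$, so that $E|D|<\infty$ and $ED=0$. Let $G$ be the cost of all splits inside this excursion after time $\delta$. Put
$$\widetilde G=G-\rho_\delta N+d_\delta D.$$
We claim that $\widetilde G$ is centered and square integrable, even when $\operatorname{Var}\xi=\infty$.

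For $t\ge\delta$, the excursion is a concatenation of $-W_t(N)$ $t$-excursions. It contains $N+D$ marks $U$. Therefore
$$-W_t(N)=Q_t+tN-(1-t)D,\qquad\text{where }Q_t=\sum_U(1_{\{U\le t\}}-t).$$
Let $M^{(t)}$ be the martingale of Lemma 7. Compensating $G$ as in (5) gives
$$\widetilde G=\mathcal M'+\int_\delta^1\big(M_N^{(t)}+\bar g_tQ_t\big)\frac{dt}{1-t},$$
where $\mathcal M'$ is centered and $E(\mathcal M')^2\le EN$.

The stopping time $N$ has mean $1/\delta$. By optional stopping and (16), $M_N^{(t)}$ and $Q_t$ are centered, with
$$E\big(M_N^{(t)}\big)^2\le C\delta^{-1}t^{-2p}(1-t)E\xi^{2p},\qquad EQ_t^2=t(1-t)/\delta.$$
Minkowski's inequality proves the claim.

If $\operatorname{Var}\xi<\infty$, then $ED^2<\infty$. In that case we subtract a multiple of $D$ from $\widetilde G$ so that $E\widetilde GD=0$. On the circle, the values of $N$ sum to $n$ and those of $D$ sum to $-1$. So in either case
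$$\sum_{I\in\mathcal B_\delta}\widetilde G(I)=X_n^\delta-n\rho_\delta+O(1).\tag{19}$$

**A limit theorem under $P$.** Fix $r\in(1/2,1)$, and put $m=\lfloor rn\rfloor$ and $l=\lfloor\delta m\rfloor$. Let $\zeta_n$ be $n^{-1/2}$ times the sum of $\widetilde G$ over the excursions completed by site $m$.

There are $l+o_P(n)$ such excursions, and the $l$th excursion ends at site $m+o_P(n)$. The functional limit theorems for the two walks therefore give
$$\Big(\zeta_n,\frac{W_0(m)}{B_n}\Big)=\sum_{i\le l}\Big(\frac{\widetilde G_i}{\sqrt n},\frac{D_i}{B_n}\Big)+o_P(1),$$
with i.i.d. summands. The marginals converge to $N(0,rv_\delta)$ and $Z_r$, where $v_\delta=\delta E\widetilde G^2$.

The limits are independent. For finite variance, this follows from $E\widetilde GD=0$. For infinite variance, we have $\sqrt n=o(B_n)$. For real $a,b$, put
$$\chi=e^{ia\widetilde G/\sqrt n}-1,\qquad\chi'=e^{ibD/B_n}-1.$$
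Convergence of the marginals shows that $nE\chi$ and $nE\chi'$ converge. In particular $E|\chi'|^2=-2\operatorname{Re}E\chi'=O(1/n)$. Splitting at $|\widetilde G|=y$ and using Cauchy–Schwarz gives
$$nE|\chi\chi'|\le Cy\frac{\sqrt n}{B_n}E|D|+C\big\|\widetilde G1_{\{|\widetilde G|>y\}}\big\|_2 .$$
Let $n\to\infty$ and then $y\to\infty$. We get $nE\chi\chi'\to0$, so the limiting characteristic function factorizes.

**Transfer to $P_n$.** By (T), $\zeta_n\to N(0,rv_\delta)$ under $P_n$. The corresponding sum for the arc $[m+1,n]$ converges under $P$ to $N(0,(1-r)v_\delta)$. By (4), it is negligible under $P_n$ as $r\uparrow1$. The boundary blocks contribute $O_P(1)$ to (19). Hence
$$(X_n^\delta-n\rho_\delta)/\sqrt n\xrightarrow{d}N(0,v_\delta).$$
By (18) and the approximation principle, $v_\delta$ tends to a finite limit $v$ as $\delta\downarrow0$. The convergence in (a) follows.

**Positivity of $v$.** Condition on all $\xi_j$ and on $\min(U,1/2)$ for every mark $U$. This determines $N$ and $D$. The $\frac12$-excursions are then destroyed independently.

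Consider a $\frac12$-excursion with $(\xi_j(\frac12))=(1,1,1,0)$. It costs $4^\alpha+3^\alpha+2^\alpha$ with probability $2/3$, and $4^\alpha+2\cdot2^\alpha$ otherwise. By Wald's identity, the mean number of such words in a $\delta$-excursion is $w/(2\delta)$, where
$$w=P(\xi_1(\tfrac12)=1)^3P(\xi_1(\tfrac12)=0)>0.$$
The conditional variance formula gives $v_\delta\ge w(3^\alpha-2^\alpha)^2/9$ for every $\delta$. So $v>0$. ∎

### 6.3 Cases (b) and (c)

Here $p=1+\alpha$. Put $V_n=\sum_{j\le n}(\xi_j^p-E\xi^p)$. We first show that under $P_n$,
$$X_n(\alpha)-n\mu(\alpha)=\frac\pi{\sin\pi p}V_n+o_P(c_n).\tag{20}$$

Fix $t\in(0,1)$ and put $\lambda_t=((1-t)/t)^p$. With $\eta_j$ from Lemma 7, let $\eta_j'=\eta_j-\lambda_t\xi_j^p$. This vanishes when $\xi_j=0$. For a state $(a,x)$ and $k\ge1$, define
$$\epsilon_{a,x}(k)^2=k^{-2p}E\big[(\eta_j')^2\mid(a_j,x_j)=(a,x),\ \xi_j=k\big].$$
These numbers are uniformly bounded.

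We have $g(m)\sim m^p$ and $\tau_y/y\to1/t$ in $L^1$. Hence $u(a+1,x+y)\sim(y/t)^p$ as $y\to\infty$. Also $\operatorname{Bin}(k,1-t)/k\to1-t$ in probability. So $\epsilon_{a,x}(k)\to0$ as $k\to\infty$, for every state.

The first $n$ sites lie in the first $n$ excursions. Lemma 9 therefore applies to $\eta'$ with
$$\epsilon(k)^2=E\sum_{j\le N_t}\epsilon_{a_j,x_j}(k)^2 .$$
This tends to $0$ by dominated convergence, since $EN_t<\infty$.

Over an excursion $I$, the martingale built from $\eta'$ has increment
$$g(|I|)-\bar g_t-\lambda_t\sum_{j\in I}(\xi_j^p-E\xi^p).$$
By (4), (9) and the tightness of the boundary blocks, $\Sigma_t(g)-\lambda_tV_n=o_P(c_n)$ under $P_n$.

Lemma 9 and (4) also give $\|V_n\|_\gamma\le Cc_n$. So $\Sigma_t(g)-\lambda_tV_n$ satisfies the bound (17). Since $\gamma>1$, it is $o(c_n)$ in $L^1$ for each $t$. By dominated convergence,
$$\int_0^1E_n\big|\Sigma_t(g)-\lambda_tV_n\big|\frac{dt}{1-t}=o(c_n).$$
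The remaining terms in (5) and (10) contribute $O(\sqrt n)=o(c_n)$ in $L^1$. Finally,
$$\int_0^1\lambda_t\frac{dt}{1-t}=\Gamma(p)\Gamma(1-p)=\frac\pi{\sin\pi p}.$$
This proves (20). It remains to find the limit of $V_n/c_n$.

**Case (b).** The variable $\xi^p$ lies in the domain of attraction of the normal law, with norming $c_n$. Let $m=\lfloor rn\rfloor$. Under $P$, we have $V_m/c_n\to N(0,r)$ and $W_0(m)/B_n\to Z_r$.

Every joint subsequential limit is infinitely divisible. Its first coordinate is Gaussian, and its second has no Gaussian part. By the Lévy–Khintchine formula, the coordinates are independent. Apply (T), and let $r\uparrow1$, using (4) on the remaining arc. This gives $V_n/c_n\to N(0,1)$ under $P_n$.

**Case (c).** Under $P_n$, the numbers $\xi_j-1$ are, up to order, the steps of the Łukasiewicz path. By (F4) and (F1), jointly in $\varepsilon>0$,
$$\sum_j(\xi_j/B_n)^p1_{\{\xi_j>\varepsilon B_n\}}-nE[(\xi/B_n)^p;\xi>\varepsilon B_n]\xrightarrow{d}\sum_{\Delta_i>\varepsilon}\Delta_i^p-\int_\varepsilon^\infty x^p\,\Pi(dx).$$
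By (4) on each half, the rest of $V_n/c_n$ has second moment at most
$$CnB_n^{-2p}E[\xi^{2p};\xi\le\varepsilon B_n].$$
This tends to a constant multiple of $\varepsilon^{2p-\gamma}$. Since $2p>\gamma$, the approximation principle shows that $\mathcal J$ exists in $L^2$ and that $V_n/c_n\to\mathcal J$ in law.

It remains to show that $\mathcal J$ is neither constant nor Gaussian. By (F4), we can write $\mathcal J=\mathcal J'+\mathcal J''$, where the terms are the compensated sums over the two halves of the bridge of $Z$. The halves are independent given the midpoint. The increments of each half have a bounded positive density with respect to those of $(Z_x)_{x\le1/2}$.

If $\mathcal J$ were constant, $\mathcal J'$ would be a function of the midpoint. The same would then hold for the unconditioned process. But with positive probability, that process has exactly two jumps $x,y>1$ in $[0,\frac12]$. Given this event and the smaller jumps, $(Z_{1/2},\mathcal J')$ is a translate of $(x+y,x^p+y^p)$. This pair has a density in the plane, so it is not carried by a graph. Hence $\mathcal J$ is not constant.

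For the unconditioned process, $\mathcal J'$ is a centered spectrally positive stable variable of index $\gamma/p<2$. The density bounds and Cauchy–Schwarz therefore give
$$Ee^{-\lambda\mathcal J}\le C\exp(C\lambda^{\gamma/p})\qquad(\lambda>0).$$
No nondegenerate Gaussian variable satisfies this bound. ∎
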